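\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xo}{\vec{X}}
\newcommand{\zo}{\vec{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{\bf Interpolation of bounded and compact multilinear operators
on Calder\'on--Lozanovskii spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the multilinear Riesz--Thorin and Krasnosel'skii theorems for
Calder\'on--Lozanovskii spaces with arbitrary function parameters. Multilinear
operators interpolate on these spaces if and only if the parameters satisfy a
supermultiplicativity condition. Neither positivity of the operators nor
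geometric conditions on the Banach lattices are needed, and $r$-convex
quasi-Banach targets are allowed. We estimate the norm and the measure of
non-compactness, optimally up to a constant independent of the spaces, the
parameters and the number of variables. The key step is a subharmonicity
inequality for exponential sums with non-convex spectrum. It also yields a
complex method with a function parameter for arbitrary Banach couples.
\end{abstract}

\section{Introduction}

Estimates for multilinear operators are usually proved on Lebesgue spaces and
then carried to other spaces by interpolation. For spaces which are not of power
type, such as Orlicz spaces, the natural tool is the Calder\'on--Lozanovskii
space $\vp(X_0,X_1)$, built from a couple of function lattices and a homogeneous
function $\vp$. Two basic questions arise. Does a multilinear operator which is
bounded at the endpoints act between such spaces? Does compactness at the
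endpoints pass to them?

For $\vp(s,t)=s^{1-\theta}t^\theta$ the first question is answered by
Calder\'on's multilinear theorem \cite{Cal}; see \cite{GM} for quasi-Banach
spaces. For linear operators and general $\vp$ it is answered by Ovchinnikov's
theorem \cite{Ov1}; see also \cite{GP,Ja,Ni,RT}. For $m$-linear operators with
parameters $\vp_1,\dots,\vp_m$ on the domain and $\vp$ on the target,
one-dimensional examples force the condition
\begin{equation}\label{S}
\vp_1(1,t_1)\cdots\vp_m(1,t_m)\le C\,\vp(1,t_1\cdots t_m),
\qquad t_1,\dots,t_m>0.
\end{equation}
Astashkin \cite{As} and Maligranda \cite{Mal2} proved interpolation theorems
under such a condition for \emph{positive} operators. Without positivity, the
results known to us need further assumptions on the couples. Astashkin and Kim
\cite{AK} treat Marcinkiewicz spaces, and Masty{\l}o \cite{Mas1,Mas2} treats
several classes of couples, for instance under conditions of cotype.

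The second question goes back to Krasnosel'skii \cite{Kr} and Calder\'on
\cite{Cal}. Linear operators and lattice couples were studied in
\cite{CKS,CK,Pu,Cw2}. In particular, Cwikel \cite{Cw2} showed that the complex
method preserves compactness when the target is a couple of Banach lattices with
the Fatou property or with an order continuous norm. Quantitative results
connected with approximation properties appear in \cite{Sz,Mar}. Our starting
point is the paper of Masty{\l}o and Silva \cite{MS1}, who lift bilinear
compactness to Aronszajn--Gagliardo functors. For power parameters they obtain
compactness from a product of Peetre spaces into an Ovchinnikov space, and hence
a theorem for Calder\'on products. Multilinear compactness is also known for
weighted Lebesgue spaces \cite{COY} and, with estimates, for the real methods
\cite{BC,MS2}. The lack of such a theorem for general function spaces was
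recently pointed out in \cite{Cao}.

In this paper we answer both questions. Put
\begin{equation}\label{rho}
\rho(s,t):=\sup_{s_k,t_k>0}\
\frac{\vp_1(s_1,t_1)\cdots\vp_m(s_m,t_m)}
{\vp(s_1\cdots s_m/s,\ t_1\cdots t_m/t)},\qquad s,t>0.
\end{equation}
This function is finite exactly when \eqref{S} holds. Let $T$ be an $m$-linear
operator between lattice couples whose target spaces are $r$-convex, $0<r\le1$.
For Banach lattices one takes $r=1$, and this is no restriction. Let $M_0,M_1$
be the norms of $T$ at the endpoints and $\beta_0,\beta_1$ its measures of
non-compactness there. We prove that the interpolated operator satisfies
\[
\|T\|\le C_r\,\rho(M_0,M_1),\qquad \beta(T)\le C_r\,\rho(\beta_0,\beta_1)
\]
(Theorems \ref{bounded} and \ref{compact}). The first estimate holds for all
parameters. The second holds if $\vp$ is non-degenerate or the target spaces have
the Fatou property. Both are optimal up to the factor $C_r$, which depends only
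on $r$. Thus \eqref{S} is necessary and sufficient for boundedness, compactness
at both endpoints is preserved, and compactness at the first endpoint alone is
preserved if and only if $\rho(s,1)\to0$ as $s\to0$. As far as we know, the
second estimate is new in this generality even for linear operators and the
complex method, where it removes the extra hypotheses of \cite{Cw2}.

The method descends from Thorin's argument and Calder\'on's pointwise estimate
for lattices \cite{Cal}. It also uses the decomposition by level sets from
\cite{GP} and the Fourier descriptions of the complex method from
\cite{Cw1,Ja}. The new point is to give the two endpoints independent
frequencies. A parameter $\vp$ then becomes a region of the plane, and
\eqref{S} becomes an inclusion for the sum of such regions. These regions need
not be convex, and Lemma \ref{key} replaces the three lines theorem for them.
For compactness, we replace approximating operators on the target by
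evaluations at points chosen separately for each element.

In the last section we treat arbitrary Banach couples and extend
\cite[Theorem 4.8]{MS1} to function parameters. For a general target couple,
compactness is obtained there in the Ovchinnikov space. We make no claim about
Calder\'on's compactness problem for target couples without lattice structure.

\section{Definitions and preliminary results}

All spaces are complex. The quasi-norm of each space in a couple is assumed to
be $p$-subadditive for some $p>0$. For a couple $\xo=(X_0,X_1)$ we write
$\Delta\xo=X_0\cap X_1$. If $X$ is an intermediate space, $X^\circ$ is the
closure of $\Delta\xo$ in $X$.

A \emph{lattice} is a quasi-Banach space $Z$ of measurable functions on a
$\sigma$-finite measure space such that $|f|\le|g|$ and $g\in Z$ imply $f\in Z$
and $\|f\|\le\|g\|$. Convergent sequences in $Z$ have subsequences converging
a.e. Two lattices on the same measure space form a \emph{lattice couple}. We say
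that $Z$ has the \emph{Fatou property} if its unit ball is closed under a.e.\
convergence. It is \emph{$r$-convex}, $0<r\le1$, if
$\|(\sum|f_n|^r)^{1/r}\|^r\le\sum\|f_n\|^r$ for all finite sums. Banach lattices
are $1$-convex, and $L_p$ is $\min\{p,1\}$-convex. An $r$-convex quasi-norm is
$r$-subadditive. If $y$ is a bounded Borel function on $\R^2$ with values in a
finite-dimensional subspace of an $r$-convex lattice, and $\mu$ is a probability
measure, then approximation by simple functions gives
\begin{equation}\label{mink}
\Big\|\Big(\int|y(\xi)|^r\,d\mu(\xi)\Big)^{1/r}\Big\|\le\sup_\xi\|y(\xi)\|.
\end{equation}
Throughout, $A\lesssim B$ means $A\le C_rB$ with $C_r$ depending only on $r$.

Let $\Phi$ be the set of functions $\vp\colon(0,\infty)^2\to(0,\infty)$ which
are non-decreasing in each variable and homogeneous of degree one. They extend
continuously to $[0,\infty)^2$. We write $\vp\in\Phi_0$ if
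$\vp(0,1)=\vp(1,0)=0$, and we put $\vp^*(s,t)=1/\vp(1/s,1/t)$. We call $\vp$
\emph{non-degenerate} if $\vp,\vp^*\in\Phi_0$.

For a lattice couple $\xo$, the \emph{Calder\'on--Lozanovskii space} $\vp(\xo)$
consists of the measurable functions $f$ for which
\[
\|f\|_{\vp(\xo)}:=\inf\{\lambda>0:\ |f|\le\lambda\vp(g,h),\ g,h\ge0,\
\|g\|_{X_0}\le1,\ \|h\|_{X_1}\le1\}<\infty.
\]
We use the following standard facts (see \cite{Mal1,Ni,RT}). The space
$\vp(\xo)$ is complete, and for Banach couples it has an equivalent norm. If
$Z_0,Z_1$ are $r$-convex, the constant in the triangle inequality for $\vp(\zo)$
depends only on $r$. If they also have the Fatou property, then a.e.\ limits of
sequences in the unit ball of $\vp(\zo)$ have quasi-norm $\lesssim1$. (Taking
$r$-th powers reduces the last fact to Banach lattices.) Homogeneity of $\vp$
gives
\begin{equation}\label{delta}
\|f\|_{\vp(\xo)}\le\vp^*(\|f\|_{X_0},\|f\|_{X_1}),\qquad f\in\Delta\xo.
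\end{equation}
Every $f\in\vp(\xo)^\circ$ is a limit of functions $f_n\in\Delta\xo$ with
$|f_n|\le|f|$. Indeed, if $y_n\to f$ and $y_n\in\Delta\xo$, take
$f_n=\min\{|f|,|y_n|\}\operatorname{sgn}f$.

Suppose that $\vp_1,\dots,\vp_m,\vp\in\Phi$ satisfy \eqref{S}. Define $\rho$ by
\eqref{rho} and put
\begin{equation}\label{psi}
\psi(s,t):=\sup\Big\{\prod_{k=1}^m\vp_k(s_k,t_k):\
\prod_{k=1}^m s_k=s,\ \prod_{k=1}^m t_k=t\Big\}.
\end{equation}
Then $\psi,\rho\in\Phi$ and
\begin{equation}\label{dil}
\psi(as,bt)\le\rho(a,b)\,\vp(s,t).
\end{equation}
In particular, $\vp\in\Phi_0$ implies that $\psi$ and all $\vp_k$ are in
$\Phi_0$. For any lattice couple $\zo$ and $g,h\ge0$, \eqref{dil} gives
\begin{equation}\label{psinorm}
\|\psi(g,h)\|_{\vp(\zo)}\le\rho(\|g\|_{Z_0},\|h\|_{Z_1}).
\end{equation}

For a bounded set $A$ in a quasi-normed space $E$, let $\beta_E(A)$ be the
infimum of all $d$ such that finitely many balls of radius $d$ cover $A$. If
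every sequence in $A$ has two terms, with different indices, at distance at most
$d$, then $\beta_E(A)\le d$. For a bounded multilinear operator, $\beta(T)$ is
the value of $\beta$ on the image of the product of the unit balls. When the
target is complete, $T$ is compact exactly when $\beta(T)=0$.

The notation $T\colon\xo^1\times\dots\times\xo^m\to\zo$ means that $T$ is an
$m$-linear map from $\Delta\xo^1\times\dots\times\Delta\xo^m$ to $\Delta\zo$
such that, for $j=0,1$, the set
\[
K_j(T):=\{T(x_1,\dots,x_m):\ x_k\in\Delta\xo^k,\ \|x_k\|_{X_j^k}\le1\}
\]
is bounded in $Z_j$. We put
\[
M_j:=\sup_{z\in K_j(T)}\|z\|_{Z_j},\qquad \beta_j:=\beta_{Z_j}(K_j(T)).
\]
We say that $T$ \emph{acts on the sums} if it is the restriction of a bounded
$m$-linear map from $\prod_k(X_0^k+X_1^k)$ to $Z_0+Z_1$, as in \cite{MS1}.

We now introduce the main tool. A \emph{family} in a vector space is a finitely
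supported function $F=(x_\gamma)$ of $\gamma=(\gamma_0,\gamma_1)\in\R^2$. Its
support is called its \emph{spectrum}. We put
\[
S(F):=\sum_\gamma x_\gamma,\qquad
F_j(\xi):=\sum_\gamma e^{\gamma_j}e^{i\langle\xi,\gamma\rangle}x_\gamma
\quad(\xi\in\R^2,\ j=0,1).
\]
To each $\vp\in\Phi$ we attach the region
\[
U_\vp:=\{\gamma\in\R^2:\ \vp(e^{\gamma_0},e^{\gamma_1})\ge1\}.
\]
For any couple $\xo$ and $x\in\Delta\xo$ we define
\[
|x|_\vp:=\inf_F\ \max_{j=0,1}\ \sup_\xi\|F_j(\xi)\|_{X_j},
\]
where $F$ runs over the families in $\Delta\xo$ with spectrum in $U_\vp$ and
$S(F)=x$.

\begin{lemma}\label{decomp}
If $\xo$ is a lattice couple and $\vp\in\Phi$, then
$|f|_\vp\le\|f\|_{\vp(\xo)}$ for all $f\in\Delta\xo$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. We claim that there is $R\ge1$ such that
\[
\vp(s\wedge R,t\wedge R)\ge1-\eta\quad\text{whenever $s,t\ge\eta$ and
$\vp(s,t)\ge1$.}
\]
Otherwise there are counterexamples $(s_n,t_n)$ for $R=n$, and along a
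subsequence $(s_n,t_n)\to(s,t)\in[\eta,\infty]^2$. This is clearly impossible if
$s,t$ are both finite or both infinite. If, say, $t<s=\infty$, then
$\vp(s_n,t_n)$ and $\vp(s_n\wedge n,t_n\wedge n)$ both tend to
$t\lim_{\sigma\to\infty}\vp(\sigma,1)$, which is again impossible.

Let $\|f\|_{\vp(\xo)}<1$, so that $|f|\le\vp(g,h)$ with
$\|g\|_{X_0},\|h\|_{X_1}<1$. On the support of $f$ put
\[
s=\min\{R,\max\{\eta,g/|f|\}\},\qquad t=\min\{R,\max\{\eta,h/|f|\}\}.
\]
Then $\vp(s,t)\ge1-\eta$. Choose simple functions $s',t'$ such that $s'/s$ and
$t'/t$ lie between $(1-\eta)^{-1}$ and $(1-\eta)^{-2}$. Then $\vp(s',t')\ge1$.
Let $x_\gamma$ be the restriction of $f$ to the set
$\{s'=e^{\gamma_0},\,t'=e^{\gamma_1}\}$. This family has spectrum in $U_\vp$ and
sum $f$, and
\[
|F_0(\xi)|=s'|f|\le\frac{g+\eta|f|}{(1-\eta)^2},\qquad
|F_1(\xi)|=t'|f|\le\frac{h+\eta|f|}{(1-\eta)^2}.
\]
Taking $\eta$ small gives $|f|_\vp<1$.
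\end{proof}

\begin{lemma}\label{product}
Assume \eqref{S}. Let $T\colon\xo^1\times\dots\times\xo^m\to\zo$, where the
couples are arbitrary, and let $|x_k|_{\vp_k}<1$ for $1\le k\le m$. Then
$T(x_1,\dots,x_m)=S(F)$ for a family $F$ in $\Delta\zo$ with spectrum in
$U_\psi$ such that $F_j(\xi)\in K_j(T)$ for all $\xi$ and $j=0,1$.
\end{lemma}

\begin{proof}
Choose families $F^k=(x^k_\gamma)$ with spectrum in $U_{\vp_k}$, with sum $x_k$,
and with $\|F^k_j(\xi)\|_{X^k_j}\le1$. Let $F=(z_\gamma)$, where
\[
z_\gamma=\sum_{\gamma^1+\dots+\gamma^m=\gamma}
T(x^1_{\gamma^1},\dots,x^m_{\gamma^m}).
\]
Then $S(F)=T(x_1,\dots,x_m)$ and $F_j(\xi)=T(F^1_j(\xi),\dots,F^m_j(\xi))$.
By \eqref{psi}, $U_{\vp_1}+\dots+U_{\vp_m}\subset U_\psi$.
\end{proof}

\section{Interpolation of multilinear operators on lattice couples}

The following inequality for scalar families is the basis of the paper.

\begin{lemma}\label{key}
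There is a probability measure $\mu$ on $\R^2$ with the following property. If
$0<r\le1$, $\psi\in\Phi$, and $F$ is a family in $\mathbb{C}$ with spectrum in
$U_\psi$, then
\[
|S(F)|\lesssim\psi\big(N_0(F),N_1(F)\big),\qquad\text{where}\quad
N_j(F):=\Big(\int|F_j|^r\,d\mu\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Write $\gamma=(a,b)$ and $F=(c_\gamma)$. Let
$d\nu(y)=\pi^{-1}(1+y^2)^{-1}dy$. We use two consequences of the subharmonicity
of $|G|^r$ for a finite sum $G(w)=\sum d_\lambda e^{\lambda w}$ with real
exponents. If all $\lambda\ge0$, then $G$ is bounded on
$\{\operatorname{Re}w\le1\}$, so
\begin{equation}\label{half}
|G(0)|^r\le\int|G(1+i\tau)|^r\,d\nu(\tau).
\end{equation}
In general $G$ is bounded on the strip $0\le\operatorname{Re}w\le1$. The Poisson
kernel of the strip at $\frac12+iv$ has density $1/(2\cosh\pi(y-v))$ on each
side, and this is at most $C(1+v^2)(1+y^2)^{-1}$. Hence
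\begin{equation}\label{strip}
|G(\tfrac12+iv)|^r\le C(1+v^2)\int\big(|G(iy)|^r+|G(1+iy)|^r\big)\,d\nu(y).
\end{equation}

(i) Suppose first that $\max\{a,b\}\ge0$ on the spectrum of $F$. We show that
\begin{equation}\label{corner}
|S(F)|\lesssim N_0(F)+N_1(F).
\end{equation}
Fix $\chi\in C^\infty(\R)$ with $\chi(s)=0$ for $s\ge1$ and
$\chi(s)+\chi(-s)=1$. Then $S(F)=S'+S''$, where
\[
S'=\sum\chi(b-a)c_\gamma,\qquad S''=\sum\chi(a-b)c_\gamma.
\]
For a non-zero term of $S'$ we have $a>b-1$, and therefore $a\ge-1$. Applying
\eqref{half} to $\sum\chi(b-a)c_\gamma e^{(a+1)w}$, we get
\begin{equation}\label{Sprime}
|S'|^r\le e^r\int|Q(\tau)|^r\,d\nu(\tau),\qquad
Q(\tau):=\sum\chi(b-a)\,e^{a+i\tau a}c_\gamma.
\end{equation}
To estimate $Q$, put $P_\tau(w)=\sum e^{a+i\tau a}e^{w(b-a)}c_\gamma$. Then
\[
P_\tau(j+iy)=F_j(\tau-y,y),\qquad j=0,1.
\]
The function $\chi(-s)e^{-s/2}$ vanishes for $s\le-1$ and equals $e^{-s/2}$ for
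$s\ge1$, so it is a Schwartz function. Thus there is a Schwartz function
$\kappa$ such that $1-\chi(s)=\int\kappa(v)e^{(1/2+iv)s}\,dv$. Consequently
\[
Q(\tau)=F_0(\tau,0)-\int\kappa(v)P_\tau(\tfrac12+iv)\,dv.
\]
Since $\int|\kappa(v)|(1+v^2)^{1/r}dv<\infty$, inequality \eqref{strip} gives
\[
|Q(\tau)|^r\lesssim|F_0(\tau,0)|^r+
\int\big(|F_0(\tau-y,y)|^r+|F_1(\tau-y,y)|^r\big)\,d\nu(y).
\]
We insert this in \eqref{Sprime}. The estimate for $S''$ follows by exchanging
the two coordinates and the roles of $F_0$ and $F_1$. Hence \eqref{corner} holds
when $\mu$ is the average of the four images of $\nu\times\nu$ under the maps
taking $(\tau,y)$ to $(\tau,0)$, $(0,\tau)$, $(\tau-y,y)$ and $(y,\tau-y)$.

(ii) Now let the spectrum lie in $U_\psi$. Take $n_j>N_j(F)$ and put
$\lambda=\psi(n_0,n_1)$. Define $A,B$ by $e^A=n_0/\lambda$ and
$e^B=n_1/\lambda$, so that $\psi(e^A,e^B)=1$. If $a<A$ and $b<B$, then
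monotonicity and homogeneity give $\psi(e^a,e^b)<1$. Therefore
$\max\{a-A,b-B\}\ge0$ on $U_\psi$. Translating the family by $-(A,B)$ preserves
its sum and multiplies $|F_0|$ and $|F_1|$ by $e^{-A}$ and $e^{-B}$. By
\eqref{corner},
\[
|S(F)|\lesssim e^{-A}n_0+e^{-B}n_1=2\psi(n_0,n_1).
\]
It remains to let $n_j$ decrease to $N_j(F)$.
\end{proof}

From now on $\mu$ is this measure. If $F$ is a family of functions, we fix
representatives of its finitely many members and write $F^\omega$ for the scalar
family of their values at $\omega$. Applying Lemma \ref{key} to each $F^\omega$
and using \eqref{mink}, we obtain the following.

\begin{corollary}\label{pointwise}
Let $\zo$ be a couple of $r$-convex lattices and $\psi\in\Phi$. If $F$ is a
family in $\Delta\zo$ with spectrum in $U_\psi$, then
$|S(F)|\lesssim\psi(G_0,G_1)$ for some $G_j\ge0$ with
$\|G_j\|_{Z_j}\le\sup_\xi\|F_j(\xi)\|_{Z_j}$. In particular,
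$\|f\|_{\psi(\zo)}\lesssim|f|_\psi$ for $f\in\Delta\zo$.
\end{corollary}

We can now prove the first main result.

\begin{theorem}\label{bounded}
Let $\vp_1,\dots,\vp_m,\vp\in\Phi$ satisfy \eqref{S}. Let $\xo^1,\dots,\xo^m$ be
lattice couples and let $\zo$ be a couple of $r$-convex lattices. Then every
$T\colon\xo^1\times\dots\times\xo^m\to\zo$ extends to a bounded operator
\begin{equation}\label{ext}
T\colon\vp_1(\xo^1)^\circ\times\dots\times\vp_m(\xo^m)^\circ\to\vp(\zo)^\circ
\end{equation}
of norm at most $C_r\,\rho(M_0,M_1)$, where $C_r$ depends only on $r$.
\end{theorem}

\begin{proof}
Let $f_k\in\Delta\xo^k$ with $\|f_k\|_{\vp_k(\xo^k)}<1$. By Lemmas \ref{decomp}
and \ref{product} and Corollary \ref{pointwise},
\[
|T(f_1,\dots,f_m)|\lesssim\psi(G_0,G_1),\qquad\|G_j\|_{Z_j}\le M_j.
\]
By \eqref{psinorm}, $\|T(f_1,\dots,f_m)\|_{\vp(\zo)}\lesssim\rho(M_0,M_1)$.
The operator extends by density. Since elements of $\vp_k(\xo^k)^\circ$ can be
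approximated from $\Delta\xo^k$ without increasing the modulus, the constant
remains independent of $m$.
\end{proof}

\section{Multilinear compactness theorem for lattice couples}

We first estimate the measure of non-compactness of a set of sums $S(F)$.

\begin{proposition}\label{core}
Assume \eqref{S}. Let $\zo$ be a couple of $r$-convex lattices. Suppose that
$\vp$ is non-degenerate, or that $Z_0$ and $Z_1$ have the Fatou property. For
$j=0,1$, let $K_j\subset\Delta\zo$ be bounded in $Z_j$. Let $\mathcal{A}$ be the
set of families $F$ in $\Delta\zo$ with spectrum in $U_\psi$ such that
$F_j(\R^2)\subset K_j$ for $j=0,1$. Then
\[
\beta_{\vp(\zo)}\big(\{S(F):F\in\mathcal{A}\}\big)\lesssim
\rho\big(\beta_{Z_0}(K_0),\beta_{Z_1}(K_1)\big).
\]
\end{proposition}

\begin{proof}
Fix $b_j>2^{1/r}\beta_{Z_j}(K_j)$. It suffices to show that every sequence of
sums $S(F)$, $F\in\mathcal{A}$, has two terms at distance
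$\lesssim\rho(b_0,b_1)$. We divide the argument into four steps.

(i) \emph{A partition.} Cover $K_j$ by finitely many balls of $Z_j$ with centres
in $K_j$ and radius less than $b_j$. Let $u\in\Delta\zo$ be the sum of the moduli
of all the centres, for both values of $j$. Each centre equals $u\vartheta$ with
$|\vartheta|\le1$, and we may approximate $\vartheta$ uniformly by a simple
function of modulus at most one. We may therefore assume that the radii are
$b_j$ and that $\{u>0\}$ has a finite partition into sets $\Omega_l$ of positive
measure such that every centre $y$ satisfies
\[
|y|\le u,\qquad y/u\ \text{ is constant on each }\Omega_l.
\]
Fix $\eta>0$ with $\|\eta u\|_{Z_j}\le b_j$ for $j=0,1$.

Let $F\in\mathcal{A}$ and $z=S(F)$. Let $y_j(\xi)$ be the first centre of the
cover of $K_j$ with $\|F_j(\xi)-y_j(\xi)\|_{Z_j}\le b_j$, and put
\[
e_j:=\eta u+\Big(\int|F_j(\xi)-y_j(\xi)|^r\,d\mu(\xi)\Big)^{1/r}.
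\]
By \eqref{mink}, $\|e_j\|_{Z_j}\lesssim b_j$. Lemma \ref{key}, applied to
$F^\omega$, gives
\begin{equation}\label{size}
|z|\lesssim\psi(u+e_0,u+e_1).
\end{equation}
For $\omega,\omega'\in\Omega_l$, we also apply it to
$F^\omega/u(\omega)-F^{\omega'}/u(\omega')$. The contributions of $y_j(\xi)$
cancel, and we get
\begin{equation}\label{osc}
\Big|\frac zu(\omega)-\frac zu(\omega')\Big|\lesssim
\psi\Big(\frac{e_0}u(\omega)+\frac{e_0}u(\omega'),\
\frac{e_1}u(\omega)+\frac{e_1}u(\omega')\Big).
\end{equation}

(ii) \emph{Choice of points.} For $q\in\mathbb{Z}$ let
\[
\lambda_{l,q}:=\operatorname*{ess\,inf}_{\Omega_l}\ \frac{\max\{e_0,2^qe_1\}}{u}.
\]
As functions of $q$, the numbers $\lambda_{l,q}$ are non-decreasing and the
numbers $2^{-q}\lambda_{l,q}$ are non-increasing. Both are at least $\eta$.
Choose a point of $\Omega_l$ where $\max\{e_0,2^qe_1\}\le2\lambda_{l,q}u$, and
let $\zeta_{l,q}$ be the value of $z/u$ at this point. By the definition of
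$\lambda_{l,q}$ and by \eqref{osc}, we have a.e.\ on $\Omega_l$
\begin{align}
\lambda_{l,q}u&\le\max\{e_0,2^qe_1\},\label{inf}\\
|z-\zeta_{l,q}u|&\lesssim
\psi\big(e_0+\lambda_{l,q}u,\ e_1+2^{-q}\lambda_{l,q}u\big).\label{appr}
\end{align}
Taking quasi-norms in $Z_0+Z_1$ in \eqref{inf} shows that, for fixed $l$ and
$q$, the numbers $\lambda_{l,q}$ are bounded independently of $F$. By
\eqref{size}, so are the numbers $\zeta_{l,q}$.

(iii) \emph{Comparison of two sums.} Take a sequence in $\mathcal{A}$ and mark
the associated objects with a superscript $n$. Passing to a subsequence, we
assume that $\lambda^n_{l,q}$ converges to some $\Lambda_{l,q}$ and that
$\zeta^n_{l,q}$ converges, for all $l$ and $q$. Put
\[
\alpha_{l,0}=\lim_{q\to-\infty}\Lambda_{l,q},\qquad
\alpha_{l,1}=\lim_{q\to\infty}2^{-q}\Lambda_{l,q},\qquad
w_j=\sum_l\alpha_{l,j}\,u\,\mathbf{1}_{\Omega_l}.
\]
These limits are monotone and are at least $\eta$. Choose $N\ge1$ such that
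$\Lambda_{l,-N}<2\alpha_{l,0}$ and $2^{-N}\Lambda_{l,N}<2\alpha_{l,1}$ for all
$l$. Then fix $n\ne n'$ so large that the same inequalities hold with
$\lambda^n$ and $\lambda^{n'}$ in place of $\Lambda$, and that
\[
|\zeta^n_{l,q}-\zeta^{n'}_{l,q}|\le\eta\,\psi(1,1)\qquad
\text{for all $l$ and $|q|\le N$.}
\]
Put $d=|z^n-z^{n'}|\in\Delta\zo$ and $E_j=e_j^n+e_j^{n'}$. We claim that
\begin{equation}\label{diff}
d\lesssim\psi(E_0+w_0,\ E_1+w_1)\quad\text{a.e.}
\end{equation}
Where $u=0$, this follows from \eqref{size}. At a point of $\Omega_l$ we choose
$q\in[-N,N]$ as follows. Below, $\lambda$ denotes either of $\lambda^n_{l,q}$
and $\lambda^{n'}_{l,q}$, and we use \eqref{inf}.
\begin{itemize}
\item If $E_0<2^{-N}E_1$, take $q=-N$. Then $\lambda u\le2w_0$ and
$2^{-q}\lambda u\le E_1$.
\item If $E_0>2^NE_1$, take $q=N$. Then $\lambda u\le E_0$ and
$2^{-q}\lambda u\le2w_1$.
\item Otherwise take $q$ with $2^qE_1\le E_0<2^{q+1}E_1$. Then
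$\lambda u\le E_0$ and $2^{-q}\lambda u\le2E_1$.
\end{itemize}
In each case \eqref{appr} bounds both $|z^n-\zeta^n_{l,q}u|$ and
$|z^{n'}-\zeta^{n'}_{l,q}u|$ by a multiple of the right side of \eqref{diff}.
Moreover, $|\zeta^n_{l,q}-\zeta^{n'}_{l,q}|u\le\psi(\eta u,\eta u)\le
\psi(E_0,E_1)$. This proves \eqref{diff}.

(iv) \emph{Estimate of $d$.} The function $d$ is now fixed. Let $q\ge1$ and
$\delta=2^{-q}$. For $\ell$ large enough, depending on $q$, we have
$\alpha_{l,0}\le2\lambda^\ell_{l,-q}$ and
$\alpha_{l,1}\le2\delta\lambda^\ell_{l,q}$ for all $l$. By \eqref{inf},
\begin{equation}\label{w}
w_0\le2(e_0^\ell+\delta e_1^\ell),\qquad w_1\le2(e_1^\ell+\delta e_0^\ell).
\end{equation}

Suppose that the $Z_j$ have the Fatou property. By \eqref{w}, the functions
$\min\{w_0,2e_0^\ell\}$ tend to $w_0$ in $Z_1$ as $q\to\infty$, hence a.e.\
along a subsequence. Thus $\|w_0\|_{Z_0}\lesssim b_0$, and likewise
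$\|w_1\|_{Z_1}\lesssim b_1$. Now \eqref{diff} and \eqref{psinorm} give
$\|d\|_{\vp(\zo)}\lesssim\rho(b_0,b_1)$.

Suppose instead that $\vp$ is non-degenerate. Put $H_j=E_j+e_j^\ell$, so that
$\|H_j\|_{Z_j}\lesssim b_j$. By \eqref{diff} and \eqref{w},
\[
d\lesssim\psi(H_0+\delta H_1,\ H_1+\delta H_0).
\]
Let $d_0$ and $d_1$ be the restrictions of $d$ to the disjoint sets
$\{H_1<\delta H_0\}$ and $\{H_0<\delta H_1\}$, and let $d_2=d-d_0-d_1$. Then
\[
d_0\lesssim\psi(1,\delta)H_0,\qquad d_1\lesssim\psi(\delta,1)H_1,\qquad
d_2\lesssim\psi(H_0,H_1).
\]
Since $\psi\in\Phi_0$, we have $\|d_0\|_{Z_0}\to0$ as $q\to\infty$, while
$\|d_0\|_{Z_1}\le\|d\|_{Z_1}$. Since $\vp^*\in\Phi_0$, \eqref{delta} shows that
$d_0\to0$ in $\vp(\zo)$. The same argument applies to $d_1$. Finally,
$\|d_2\|_{\vp(\zo)}\lesssim\rho(b_0,b_1)$ by \eqref{psinorm}. So again
$\|d\|_{\vp(\zo)}\lesssim\rho(b_0,b_1)$, as required.
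\end{proof}

The second main result follows.

\begin{theorem}\label{compact}
In the setting of Theorem {\rm\ref{bounded}}, suppose that $\vp$ is
non-degenerate, or that $Z_0$ and $Z_1$ have the Fatou property. Then the
operator \eqref{ext} satisfies
\[
\beta(T)\le C_r\,\rho(\beta_0,\beta_1).
\]
In particular, it is compact if $\beta_0=\beta_1=0$, or if $\beta_0=0$ and
$\rho(0,1)=0$.
\end{theorem}

\begin{proof}
Let $A$ be the set of all $T(f_1,\dots,f_m)$ with $f_k\in\Delta\xo^k$ and
$\|f_k\|_{\vp_k(\xo^k)}<1$. By Lemmas \ref{decomp} and \ref{product},
Proposition \ref{core} applies with $K_j=K_j(T)$ and gives
$\beta_{\vp(\zo)}(A)\lesssim\rho(\beta_0,\beta_1)$. The image of the product of
the unit balls lies in the closure of $A$. Moving the centres of a cover into
this closure changes the radii by a factor depending only on $r$.
\end{proof}

Neither the hypotheses on the parameters nor the function $\rho$ can be
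improved.

\begin{proposition}\label{sharp}
Let $\vp_1,\dots,\vp_m,\vp\in\Phi$. There are operators between couples of
weighted $\ell_\infty$-spaces with the following properties.
\begin{itemize}
\item[\rm(i)] If \eqref{S} fails, an operator for which \eqref{ext} is unbounded.
\item[\rm(ii)] If \eqref{S} holds and $s,t>0$, an operator with $M_0=s$ and
$M_1=t$ for which \eqref{ext} has norm at least $\rho(s,t)/2$.
\item[\rm(iii)] If \eqref{S} holds and $s,t\ge0$, an operator with
$\beta_0\le s$, $\beta_1\le t$ and $\beta(T)\ge\rho(s,t)/4$.
\end{itemize}
In particular, compactness at the first endpoint is preserved for all operators
only if $\rho(0,1)=0$.
\end{proposition}

\begin{proof}
Let $(\sigma_n)$ and $(\tau_n)$ be bounded positive sequences, and let
$0<c_n<\rho(\sigma_n,\tau_n)$. Choose $s_{kn},t_{kn}>0$ for which the quotient
in \eqref{rho}, taken at $(\sigma_n,\tau_n)$, exceeds $c_n$. Put
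$a_n=\sigma_n^{-1}\prod_ks_{kn}$ and $b_n=\tau_n^{-1}\prod_kt_{kn}$. Write
$\ell_\infty[v_n]$ for the space with norm $\sup_n|x_n|/v_n$. Let
\[
\xo^k=(\ell_\infty[s_{kn}],\ell_\infty[t_{kn}]),\qquad
\zo=(\ell_\infty[a_n],\ell_\infty[b_n]),
\]
and let $T$ be the coordinatewise product. Then $M_0=\sup\sigma_n$,
$M_1=\sup\tau_n$, $\beta_0\le\limsup\sigma_n$ and $\beta_1\le\limsup\tau_n$.
Also $\vp(\zo)=\ell_\infty[\vp(a_n,b_n)]$ isometrically, and similarly for
$\vp_k(\xo^k)$. So $T$ maps the normalized $n$-th unit vectors to a multiple of
the $n$-th unit vector of norm greater than $c_n$. Hence $\|T\|\ge\sup c_n$ and
$\beta(T)\ge\frac12\liminf c_n$.

For (i) take $\sigma_n=\tau_n=1$ and $c_n=n$. For (ii) take
$(\sigma_n,\tau_n)=(s,t)$, and for (iii) take $(\sigma_n,\tau_n)=(s+1/n,t+1/n)$,
in both cases with $c_n=\rho(\sigma_n,\tau_n)/2$.
\end{proof}

For operators acting on the sums we can pass from the closures to the full
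spaces.

\begin{corollary}
In the setting of Theorem {\rm\ref{bounded}}, suppose that $T$ acts on the sums,
that $\vp\in\Phi_0$, and that $Z_0,Z_1$ have the Fatou property. Then
\[
T\colon\vp_1(\xo^1)\times\dots\times\vp_m(\xo^m)\to\vp(\zo),
\]
with $\|T\|\lesssim\rho(M_0,M_1)$ and $\beta(T)\lesssim\rho(\beta_0,\beta_1)$.
\end{corollary}

\begin{proof}
Let $|f|\le\vp_k(g,h)$ with $g\in X_0^k$ and $h\in X_1^k$. The restriction $f_N$
of $f$ to $\{h/N\le g\le Nh\}$ lies in $\Delta\xo^k$, and
\[
|f-f_N|\le\vp_k(1,1/N)\,g+\vp_k(1/N,1)\,h.
\]
Since $\vp_k\in\Phi_0$, we have $f_N\to f$ in $X_0^k+X_1^k$. Thus every value of
$T$ on the product of the open unit balls is an a.e.\ limit of a sequence in the
set $A$ from the proof of Theorem \ref{compact}. If finitely many balls of
$\vp(\zo)$ cover $A$, a subsequence stays in one of them. By the Fatou property,
the limit lies in the concentric ball with radius multiplied by $C_r$. Both
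estimates follow.
\end{proof}

We close the section with the multilinear Riesz--Thorin and Krasnosel'skii
theorems for Orlicz spaces. No relation between the exponents is required.

\begin{corollary}
Assume \eqref{S} and let $0<p_{kj},q_j<\infty$. Define $\Psi_k$ and $\Psi$ by
\[
\Psi_k^{-1}(t)=\vp_k(t^{1/p_{k0}},t^{1/p_{k1}}),\qquad
\Psi^{-1}(t)=\vp(t^{1/q_0},t^{1/q_1}).
\]
If an $m$-linear operator $T$ is bounded from
$L_{p_{1j}}\times\dots\times L_{p_{mj}}$ to $L_{q_j}$ for $j=0,1$, then it is
bounded from $L_{\Psi_1}\times\dots\times L_{\Psi_m}$ to $L_\Psi$. It is compact
between these spaces if it is compact at both endpoints, or if it is compact for
$j=0$ and $\rho(0,1)=0$.
\end{corollary}

\begin{proof}
If $v=\Psi(|f|)$ has integral at most one, then $|f|=\vp(v^{1/q_0},v^{1/q_1})$.
Conversely, if $|f|\le\vp(g,h)$, then
$|f|\le\Psi^{-1}(\max\{g^{q_0},h^{q_1}\})$. Hence
$L_\Psi=\vp(L_{q_0},L_{q_1})$ with equivalent quasi-norms, and similarly for
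$\Psi_k$. The exponents are finite, so these Orlicz functions satisfy the
$\Delta_2$-condition and the intersections are dense. Now apply Theorems
\ref{bounded} and \ref{compact}.
\end{proof}

\section{Applications to the complex, Peetre and Ovchinnikov methods}

In this section $\xo$, $\xo^k$ and $\zo$ are arbitrary Banach couples, and all
implied constants are absolute. Using a family with one member, we see that
$|x|_\vp\le\vp^*(\|x\|_{X_0},\|x\|_{X_1})$. Applying functionals on $X_0+X_1$
and Lemma \ref{key} with $r=1$, we see that
$\|x\|_{X_0+X_1}\lesssim\vp(1,1)|x|_\vp$. So $|\cdot|_\vp$ is a norm on
$\Delta\xo$. We define $[\xo]_\vp$ as the space of sums
\[
x=\sum_{n}x_n\ \text{ in }X_0+X_1,\qquad x_n\in\Delta\xo,\qquad
\sum_n|x_n|_\vp<\infty,
\]
normed by the infimum of $\sum_n|x_n|_\vp$. It is an intermediate Banach space.

We recall two classical constructions (see \cite{Ja,Ov2}). The Peetre space
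$\langle\xo\rangle_\vp$ consists of the sums $\sum_{n\in\mathbb{Z}}x_n$, with
$x_n\in\Delta\xo$, such that $\sum2^{jn}x_n/\vp(1,2^n)$ converges
unconditionally in $X_j$ for $j=0,1$. The Ovchinnikov space $H_\vp(\xo)$ is
defined by the norm
\[
\|x\|_{H_\vp(\xo)}=\sup_V\sum_{n\in\mathbb{Z}}\frac{|(Vx)_n|}{\vp(1,2^n)},
\]
where $V$ runs over the linear operators of norm at most one from $\xo$ to
$\vec\ell_1=(\ell_1,\ell_1(2^{-n}))$. Since
$\vp(s,t)\le\vp(1,2^n)(s+2^{-n}t)$, we have
\begin{equation}\label{ell1}
\sum_{n\in\mathbb{Z}}\frac{|y_n|}{\vp(1,2^n)}\le2\|y\|_{\vp(\vec\ell_1)}.
\end{equation}

The next theorem shows that $[\,\cdot\,]_\vp$ extends the complex method to
function parameters and keeps its multilinear property.

\begin{theorem}\label{functor}
For every $\vp\in\Phi$, the construction $[\,\cdot\,]_\vp$ is an exact
interpolation functor with the following properties.
\begin{itemize}
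\item[\rm(i)] If \eqref{S} holds and $T\colon\xo^1\times\dots\times\xo^m\to\zo$
acts on the sums, then $T$ maps
$[\xo^1]_{\vp_1}\times\dots\times[\xo^m]_{\vp_m}$ to $[\zo]_\vp$ with norm at
most $\rho(M_0,M_1)$.
\item[\rm(ii)] If $\vp(s,t)=s^{1-\theta}t^\theta$ with $0<\theta<1$, then
$[\xo]_\vp=[X_0,X_1]_\theta$ isometrically.
\item[\rm(iii)] If $\xo$ is a lattice couple, then $[\xo]_\vp=\vp(\xo)^\circ$
with equivalent norms.
\item[\rm(iv)] $\langle\xo\rangle_\vp\hookrightarrow[\xo]_\vp\hookrightarrow
H_\vp(\xo)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume that $M_0,M_1>0$. Let $\lambda=\rho(M_0,M_1)$. Translate the
family from Lemma \ref{product} by $(\log(\lambda/M_0),\log(\lambda/M_1))$. By
\eqref{dil}, the new family has spectrum in $U_\vp$, and both of its functions
$F_j$ are bounded by $\lambda$. Thus
$|T(x_1,\dots,x_m)|_\vp\le\lambda\prod_k|x_k|_{\vp_k}$. Summing series gives
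(i). The same argument with $m=1$ and $\vp_1=\vp$ gives exactness, because then
$\rho(s,t)\le\max\{s,t\}$.

(ii) Here $U_\vp=\{L\ge0\}$, where $L(\gamma)=(1-\theta)\gamma_0+\theta\gamma_1$.
For a family $F=(x_\gamma)$ with spectrum in $U_\vp$, put
$f(w)=\sum e^{(w-\theta)(\gamma_1-\gamma_0)}x_\gamma$. Then $f(\theta)=S(F)$.
Since $e^{-L}=\int e^{i\tau L}d\nu(\tau)$ for $L\ge0$, with $\nu$ as in Lemma
\ref{key},
\[
f(j+iy)=\int F_j\big((1-\theta)\tau-y,\ \theta\tau+y\big)\,d\nu(\tau).
\]
Hence $\|x\|_{[X_0,X_1]_\theta}\le|x|_\vp$ on $\Delta\xo$.

Conversely, write $\|f\|=\max_j\sup_y\|f(j+iy)\|_{X_j}$. For a finite sum
$f(w)=\sum e^{\lambda(w-\theta)}x_\lambda$, with $\lambda\in\R$ and
$x_\lambda\in\Delta\xo$, place $x_\lambda$ at
$(-\theta\lambda,(1-\theta)\lambda)$. This gives $|f(\theta)|_\vp\le\|f\|$. Now
let $g$ be a finite sum of functions $e^{\delta w^2+\lambda w}x$, with
$\delta>0$, $\lambda\in\R$ and $x\in\Delta\xo$. The periodization
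$g_R(w)=\sum_{n\in\mathbb{Z}}g(w+inR)$ has values in a finite-dimensional
subspace of $\Delta\xo$. By Fej\'er's theorem it is a uniform limit, on the
strip, of finite exponential sums. Moreover, $g_R(\theta)\to g(\theta)$ in
$\Delta\xo$ and $\limsup\|g_R\|\le\|g\|$ as $R\to\infty$. Hence
$|g(\theta)|_\vp\le\|g\|$. Such functions $g$ are dense in Calder\'on's space of
analytic functions \cite[9.2]{Cal}. So each function in that space is the sum of
a series of them whose norms add up to almost its norm. This proves (ii).

(iii) By Lemma \ref{decomp} and Corollary \ref{pointwise}, $|\cdot|_\vp$ and
$\|\cdot\|_{\vp(\xo)}$ are equivalent on $\Delta\xo$.

(iv) Place $x_n$ at the point $\gamma\in U_\vp$ with
$e^{\gamma_j}=2^{jn}/\vp(1,2^n)$. For every finite set $I$ this gives
\[
\Big|\sum_{n\in I}x_n\Big|_\vp\le\max_{j=0,1}\ \sup_{|\varepsilon_n|\le1}
\Big\|\sum_{n\in I}\frac{\varepsilon_n2^{jn}x_n}{\vp(1,2^n)}\Big\|_{X_j}.
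\]
By unconditional convergence, the partial sums form a Cauchy sequence for
$|\cdot|_\vp$, and the first inclusion follows. For the second, apply Corollary
\ref{pointwise} to the image of a family under $V\colon\xo\to\vec\ell_1$ and use
\eqref{ell1}.
\end{proof}

\begin{theorem}\label{abstract}
Assume \eqref{S}, with $\vp$ non-degenerate, and let
$T\colon\xo^1\times\dots\times\xo^m\to\zo$ act on the sums. There is an absolute
constant $C$ such that
\[
\beta\big(T\colon[\xo^1]_{\vp_1}\times\dots\times[\xo^m]_{\vp_m}\to
H_\vp(\zo)\big)\le C\rho(\beta_0,\beta_1).
\]
If $\zo$ is a lattice couple, the same estimate holds with $[\zo]_\vp$ in place
of $H_\vp(\zo)$.
\end{theorem}

\begin{proof}
Let $A=\{T(x_1,\dots,x_m):|x_k|_{\vp_k}<1\}$. In either target space, the image
of the product of the unit balls lies in the closed convex hull of $A$. Passing
to this hull does not change $\beta$ in a Banach space, so it suffices to
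estimate $\beta(A)$. For a lattice couple, the estimate follows from Lemma
\ref{product}, Proposition \ref{core} and Theorem \ref{functor}(iii).

In general, let $(z_n)$ be a sequence in $A$. Choose countably many operators
$V_1,V_2,\dots\colon\zo\to\vec\ell_1$ of norm at most one which suffice to
compute the $H_\vp(\zo)$-norms of all the differences $z_n-z_{n'}$. Then
$V=(V_1,V_2,\dots)$ maps $\zo$, with norm at most one, into the Banach lattice
couple
\[
\vec W=\big(\ell_\infty(\ell_1),\ \ell_\infty(\ell_1(2^{-n}))\big).
\]
Lemma \ref{product} and Proposition \ref{core}, applied to $VT$, give
$\beta_{\vp(\vec W)}(V(A))\lesssim\rho(\beta_0,\beta_1)$. By \eqref{ell1},
\[
\|z_n-z_{n'}\|_{H_\vp(\zo)}\le2\|Vz_n-Vz_{n'}\|_{\vp(\vec W)}.
\]
So for every $\varepsilon>0$, two terms of the sequence are at distance
$\lesssim\rho(\beta_0,\beta_1)+\varepsilon$ in $H_\vp(\zo)$. This proves the
estimate.
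\end{proof}

By Theorem \ref{functor}(iv), the spaces $[\xo^k]_{\vp_k}$ may be replaced by
$\langle\xo^k\rangle_{\vp_k}$ in the resulting compactness statements. For $m=2$
and power parameters this recovers \cite[Theorem 4.8]{MS1}. Finally, if all the
parameters equal $s^{1-\theta}t^\theta$, then $\rho(s,t)=s^{1-\theta}t^\theta$,
and Theorems \ref{functor}(ii) and \ref{abstract} give a quantitative form of
Calder\'on's compactness theorem.

\begin{corollary}
Let $\xo^1,\dots,\xo^m$ be any Banach couples, let $\zo$ be any couple of Banach
lattices, and let $0<\theta<1$. If $T\colon\xo^1\times\dots\times\xo^m\to\zo$
acts on the sums, then
\[
\beta\big(T\colon[\xo^1]_\theta\times\dots\times[\xo^m]_\theta\to[\zo]_\theta
\big)\le C\,\beta_0^{1-\theta}\beta_1^{\theta},
\]
where $C$ is an absolute constant.
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{As} S.~V.~Astashkin, \emph{Interpolation of positive polylinear
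operators in Calder\'on--Lozanovskii spaces}, Siberian Math. J. \textbf{38}
(1997), 1047--1053.

\bibitem{AK} S.~V.~Astashkin and Yu.~E.~Kim, \emph{Interpolation of bilinear
operators in Marcinkiewicz spaces}, Math. Notes \textbf{60} (1996), 363--371.

\bibitem{BC} B.~F.~Besoy and F.~Cobos, \emph{Interpolation of the measure of
non-compactness of bilinear operators among quasi-Banach spaces}, J. Approx.
Theory \textbf{243} (2019), 25--44.

\bibitem{Cal} A.~P.~Calder\'on, \emph{Intermediate spaces and interpolation, the
complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{Cao} M.~Cao, \emph{Multilinear extrapolation on Banach function
spaces}, arXiv:2610.35364.

\bibitem{COY} M.~Cao, A.~Olivo and K.~Yabuta, \emph{Extrapolation for
multilinear compact operators and applications}, Trans. Amer. Math. Soc.
\textbf{375} (2022), 5011--5070.

\bibitem{CKS} F.~Cobos, T.~K\"uhn and T.~Schonbek, \emph{One-sided compactness
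results for Aronszajn--Gagliardo functors}, J. Funct. Anal. \textbf{106} (1992),
274--313.

\bibitem{Cw1} M.~Cwikel, \emph{Complex interpolation spaces, a discrete
definition and reiteration}, Indiana Univ. Math. J. \textbf{27} (1978),
1005--1009.

\bibitem{Cw2} M.~Cwikel, \emph{Complex interpolation of compact operators
mapping into lattice couples}, Proc. Est. Acad. Sci. \textbf{59} (2010), 19--28.

\bibitem{CK} M.~Cwikel and N.~J.~Kalton, \emph{Interpolation of compact
operators by the methods of Calder\'on and Gustavsson--Peetre}, Proc. Edinburgh
Math. Soc. \textbf{38} (1995), 261--276.

\bibitem{GM} L.~Grafakos and M.~Masty{\l}o, \emph{Analytic families of
multilinear operators}, Nonlinear Anal. \textbf{107} (2014), 47--62.

\bibitem{GP} J.~Gustavsson and J.~Peetre, \emph{Interpolation of Orlicz spaces},
Studia Math. \textbf{60} (1977), 33--59.

\bibitem{Ja} S.~Janson, \emph{Minimal and maximal methods of interpolation},
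J. Funct. Anal. \textbf{44} (1981), 50--73.

\bibitem{Kr} M.~A.~Krasnosel'skii, \emph{On a theorem of M.~Riesz}, Soviet Math.
Dokl. \textbf{1} (1960), 229--231.

\bibitem{Mal1} L.~Maligranda, \emph{Orlicz Spaces and Interpolation}, Seminars
in Mathematics 5, Campinas, 1989.

\bibitem{Mal2} L.~Maligranda, \emph{Positive bilinear operators in
Calder\'on--Lozanovskii spaces}, Arch. Math. \textbf{81} (2003), 26--37.

\bibitem{Mar} J.~J.~Mar\'in, \emph{The bounded approximation property in Banach
function lattices, interpolation of the essential norm, and applications},
arXiv:2611.14807.

\bibitem{Mas1} M.~Masty{\l}o, \emph{On interpolation of bilinear operators},
J. Funct. Anal. \textbf{214} (2004), 260--283.

\bibitem{Mas2} M.~Masty{\l}o, \emph{Bilinear interpolation theorems and
applications}, J. Funct. Anal. \textbf{265} (2013), 185--207.

\bibitem{MS1} M.~Masty{\l}o and E.~B.~Silva, \emph{Interpolation of compact
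bilinear operators}, arXiv:1904.06523.

\bibitem{MS2} M.~Masty{\l}o and E.~B.~Silva, \emph{A multilinear Zafran theorem
for the measure of noncompactness of operators}, arXiv:2607.09942.

\bibitem{Ni} P.~Nilsson, \emph{Interpolation of Banach lattices}, Studia Math.
\textbf{82} (1985), 135--154.

\bibitem{Ov1} V.~I.~Ovchinnikov, \emph{Interpolation theorems resulting from
Grothendieck's inequality}, Funct. Anal. Appl. \textbf{10} (1976), 287--294.

\bibitem{Ov2} V.~I.~Ovchinnikov, \emph{The method of orbits in interpolation
theory}, Math. Rep. \textbf{1} (1984), 349--516.

\bibitem{Pu} E.~Pustylnik, \emph{Interpolation of compact operators in spaces of
measurable functions}, Math. Inequal. Appl. \textbf{11} (2008), 467--476.

\bibitem{RT} Y.~Raynaud and P.~Tradacete, \emph{Calder\'on--Lozanovskii
interpolation on quasi-Banach lattices}, Banach J. Math. Anal. \textbf{12}
(2018), 294--313.

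\bibitem{Sz} R.~Szwedek, \emph{On interpolation of the measure of
non-compactness by the complex method}, Q. J. Math. \textbf{66} (2015),
323--332.

\end{thebibliography}

\end{document}
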